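\documentclass[preprint]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newcommand{\ncl}[1]{\langle\!\langle {#1} \rangle\!\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}

\title{Virtually Special Groups of Fibonacci Type and Their Tadpole LOG Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every group of Fibonacci type with a C(3)-T(7) cyclic presentation is virtually special, and that so are all but finitely many of the irreducible hyperbolic groups of Fibonacci type. These groups, and the corresponding tadpole Labelled Oriented Graph groups, are therefore linear over the integers and conjugacy separable. The proof rests on two general results. The first is that a finite triangle complex whose links are trivalent graphs of girth at least seven has virtually special fundamental group; the bound seven is optimal. The second removes the divisibility condition from the Malnormal Special Quotient Theorem for a virtually cyclic abelian subgroup. We also show that the group $H(9,4)$ has torsion.
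\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

This paper continues the study, in~\cite{HW},\cite{CW}, of the \emph{groups of Fibonacci type} $H_n(m,k)$, which are given by the presentations
\[\mathcal{H}_n(m,k)=\pres{x_i\ (i\in\Z_n)}{x_ix_{i+m}=x_{i+k}\ (i\in \Z_n)}.\]
They originate in~\cite{JM},\cite{CHR}, and among them are the Fibonacci groups $F(2,n)=H_n(1,2)$ and the Gilbert--Howie groups $H(n,m)=H_n(m,1)$. Each is a free product of copies of an \emph{irreducible} one, that is, one with $(n,m,k)=1$. Howie and Williams~\cite{HW} identified the natural HNN extension $\widehat{H}_n(m,k)=H_n(m,k)\rtimes\Z$ with the group of a tadpole Labelled Oriented Graph (LOG). They determined when $\mathcal{H}_n(m,k)$ is C(3)-T(7), and proved that $H(n,3)$ is hyperbolic for $n\geq 11$, $n\neq 12,14$. In these cases they deduced that the group is SQ-universal and that the LOG group has solvable conjugacy problem. Chinyere and Williams~\cite{CW} have since settled hyperbolicity for all the irreducible groups other than $H(9,4)$ and $H(9,7)$.

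We strengthen `hyperbolic' to `hyperbolic and virtually special'. Our main result, Theorem~\ref{thm:main}, does this for every C(3)-T(7) presentation $\mathcal{H}_n(m,k)$, and for every irreducible hyperbolic group $H_n(m,k)$ with $n$ greater than an absolute constant. This includes $H(n,3)$ and $F(2,n)$ for all large~$n$. SQ-universality then improves to largeness, and solvability of the conjugacy problem to conjugacy separability (Corollary~\ref{cor:consequences}). As far as we know, the only infinite irreducible hyperbolic groups $H_n(m,k)$ previously known to be virtually special are the 3-manifold groups $F(2,n)$ with $n\geq 8$ even.

Sections~\ref{sec:T7} and~\ref{sec:powers} contain the two general results that we need (Theorems~\ref{thm:T7} and~\ref{thm:filling}), and in Section~\ref{sec:fib} we apply them. In Section~\ref{sec:H94} we answer a question of Merzenich about $H(9,4)$. We do not prove that \emph{every} hyperbolic group of Fibonacci type is virtually special: finitely many irreducible groups remain, and our constant is not explicit.

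\section{Preliminaries}\label{sec:prelims}

A group is \emph{virtually special} if a finite index subgroup is the fundamental group of a compact special cube complex~\cite{HaglundWise}. It is \emph{large} if a finite index subgroup maps onto a non-abelian free group.

\begin{theorem}\label{thm:special}
Let $G$ be a hyperbolic group.
\begin{itemize}
\item[(a)] If $G$ acts properly and cocompactly on a CAT(0) cube complex, or is the fundamental group of a closed hyperbolic 3-manifold, then $G$ is virtually special~\cite{Agol}.
\item[(b)] Suppose that $G$ is virtually special. Then $G$ is linear over $\Z$, and its quasiconvex subgroups are separable and virtually special~\cite{HaglundWise}. Products of quasiconvex subgroups are separable~\cite{Minasyan}, $G$ is conjugacy separable~\cite{MZ}, and $G$ is large unless it is virtually cyclic~\cite{Agol}.
\end{itemize}
\end{theorem}

Let a hyperbolic group $G$ act cocompactly on a connected locally finite graph, freely on the vertex set $V$. A function $w:V\to\{0,1\}$ \emph{cuts} an edge if it differs at the two endpoints, and its \emph{support} $\partial w$ is the set of endpoints of the edges that it cuts. We call $w$ a \emph{wall} if $\partial w$ is non-empty and quasiconvex. A \emph{system} is an indexed family of walls (repetitions are allowed) which is permuted by a finite index subgroup $G'$ of $G$ and is locally finite, in the sense that each vertex lies in the support of only finitely many members. There are then finitely many $G'$-orbits of pairs $(w,x)$ with $x\in\partial w$. Hence the stabilizer of a member $w$ has finitely many orbits on $\partial w$, and so is quasiconvex.

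The \emph{halfspaces} of $w$ are the sets $w^{-1}(i)\cup\partial w$ ($i=0,1$). Two walls \emph{cross} if each halfspace of one meets each halfspace of the other. A system has a \emph{dual cube complex}, which is CAT(0)~\cite{Sageev},\cite{HruskaWise}. A vertex of this complex assigns a value $0$ or $1$ to each wall, so that the corresponding halfspaces intersect pairwise and so that, for $x\in V$, all but finitely many walls $w$ receive the value $w(x)$. In particular each $x\in V$ determines a vertex. Hyperplanes correspond to walls, and the distance between two vertices is the number of walls on which they differ. The complex is unchanged if a wall $w$ is replaced by $1-w$.

\begin{theorem}\label{thm:GM}
Let $G$ be a hyperbolic group.
\begin{itemize}
\item[(a)] If a system is $G$-invariant, up to replacing walls $w$ by $1-w$, then $G$ acts cocompactly on the dual cube complex~\cite{Sageev},\cite{HruskaWise}, and the cell stabilizers are quasiconvex~\cite[Theorem~A]{GM}.
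\item[(b)] If $G$ acts cocompactly on a CAT(0) cube complex with quasiconvex, virtually special cell stabilizers, then $G$ is virtually special~\cite[Theorem~D]{GM}.
\end{itemize}
\end{theorem}

We will use two standard forms of the local-to-global principle.

\begin{lemma}\label{lem:local}
The following hold in a $\delta$-hyperbolic graph, where $\delta\geq 1$.
\begin{itemize}
\item[(a)] Given $\sigma$, there are $R,\sigma'$ with this property. If $Z_1,\ldots,Z_s$ are $\sigma$-quasiconvex sets with $d(Z_i,Z_{i+1})\leq\sigma$ and $d(Z_i,Z_{i+2})>R$, then their union is $\sigma'$-quasiconvex.
\item[(b)] Given $D$, there are $r,\lambda$ with this property. A concatenation of geodesics $\beta_0\alpha_1\beta_1\ldots\alpha_s\beta_s$ is a $(\lambda,\lambda)$-quasigeodesic, provided that each $\alpha_i$ has length at least $r$ and meets the $10\delta$-neighbourhood of each of $\beta_{i-1},\beta_i,\alpha_{i\pm1}$ in a set of diameter at most $D$.
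\end{itemize}
\end{lemma}

\begin{proof}
For (b) see~\cite[Section~2]{HsuWise}. For (a), join a point of $Z_1$ to a point of $Z_s$ by a shortest broken geodesic whose $i$th break point is within $c=\sigma+10\delta$ of both $Z_i$ and $Z_{i+1}$. Away from its ends the $i$th segment is within $\sigma+2\delta$ of $Z_i$. So the Gromov products at the break points are bounded in terms of $\sigma$ and $\delta$, since otherwise a break point could be moved so as to shorten the path. The segments other than the first and last have length at least $R-2c$. For large $R$ the path is therefore a uniform quasigeodesic, and it stays uniformly close to $\bigcup Z_i$. The same applies to any $Z_i$ and $Z_j$.
\end{proof}

\section{Trivalent T(7) complexes}\label{sec:T7}

By a \emph{trivalent T(7) complex} we mean a finite connected 2-complex $X$ whose 2-cells are triangles and whose vertex links are 3-regular graphs of girth at least~7. In this section we show that $G=\pi_1(X)$ is virtually special.

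The use of van Kampen diagrams to embed walls goes back to Wise; see~\cite{OW}. The closest earlier work on triangle complexes is that of Ashcroft~\cite{Ashcroft}, who assembles convex walls from well separated cutsets in the links by solving gluing equations. We too solve gluing equations, but our walls need not be convex and no cutsets are assumed to exist.

The universal cover $\tilde X$ is CAT(0) when its triangles are Euclidean and equilateral, and CAT($-1$) when they are hyperbolic with angles $2\pi/7$~\cite[Chapter~II.5]{BH}. Thus $\tilde X$ is a simplicial complex and $G$ is hyperbolic. We identify the vertices of the link $\Lk(v)$ with the neighbours of $v$. A path is \emph{reduced} if it does not backtrack.

Let $\kappa(v)$ denote the number of corners at a vertex $v$ of a triangulated disc $D$. We call $D$ a \emph{7-disc} if $\kappa(v)\geq7$ at every interior vertex. A reduced disc diagram over $\tilde X$ is a 7-disc, because the corners at a vertex trace a reduced path in a link. Euler's formula gives
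\begin{equation}\label{eq:euler}
\sum_{v\in\partial D}(3-\kappa(v))=6+\sum_{v\notin\partial D}(\kappa(v)-6).
\end{equation}
In particular no 7-disc has boundary length less than~3, so a 7-disc has no loops or multiple edges. A \emph{chord} is an interior edge with both endpoints in $\partial D$. A boundary edge is \emph{sharp} if $\kappa=2$ at both its endpoints.

\begin{lemma}\label{lem:sharp}
A 7-disc without chords is either a single triangle or has at least six sharp edges.
\end{lemma}

\begin{proof}
Suppose $D$ is not a triangle. Then $\kappa\geq2$ on $\partial D$. Let $a$ be the number of boundary vertices with $\kappa=2$ and let $e$ be the number of sharp edges. The left side of~(\ref{eq:euler}) is at most $a$, so we are done if $a=e$. Otherwise the vertices with $\kappa=2$ form $a-e$ maximal runs along $\partial D$.

The vertices of a run, and the two vertices that flank it, are consecutive neighbours of one interior vertex $z$. A flanking vertex has $\kappa\geq3$, so it is joined to the next neighbour of $z$ by an interior edge. As there are no chords, that neighbour is interior. So if $s$ runs share the vertex $z$ then $\kappa(z)\geq\max\{7,4s\}\geq 6+s$. Now~(\ref{eq:euler}) gives $a\geq 6+(a-e)$.
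\end{proof}

A boundary arc is \emph{taut} if its inner vertices have $\kappa\geq2$ and no two consecutive inner vertices have $\kappa=2$.

\begin{lemma}\label{lem:ladder}
Suppose the boundary of a 7-disc $D$ is the union of two arcs $\alpha,\beta$ from $x$ to $y$, where $\beta$ is allowed to be a single point. Suppose that $\alpha$ is taut and that $\kappa\geq3$ at the inner vertices of $\beta$. Then $x\neq y$, $\kappa(x)=\kappa(y)=1$, and every inner vertex of $\beta$ is adjacent to a vertex of $\alpha$.
\end{lemma}

\begin{proof}
Only $x$ and $y$ can have $\kappa=1$, and every sharp edge contains $x$ or $y$. So $D$ has a chord, by Lemma~\ref{lem:sharp}. Cutting along all the chords divides $D$ into 7-discs without chords, which we call blocks. They are arranged in a tree with at least two leaves.

Let $B$ be a leaf block, with chord $uv$. If $B$ is a triangle then its third vertex is $x$ or $y$. If not, then at least three sharp edges of $B$ avoid $u$ and $v$. These are sharp in $D$, so $x$ and $y$ both lie in $B\setminus\{u,v\}$, which leaves neither for another leaf block. Hence there are exactly two leaf blocks, and they are triangles with third vertices $x$ and $y$. It follows that every chord joins an inner vertex of $\alpha$ to an inner vertex of $\beta$.

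Suppose an inner vertex of $\beta$ lies on no chord. The block containing it is not a triangle. It is bounded by two chords, a subarc of $\alpha$, and a subarc of $\beta$ of length at least~2. Only the chords and the first and last edges of the subarc of $\alpha$ can be sharp in this block, contrary to Lemma~\ref{lem:sharp}.
\end{proof}

We now construct the walls. A reduced path of length~4 in a link lies on at most one 7-cycle, since two distinct reduced paths of length~3 cannot have the same endpoints. So a reduced path of length~3 lies on at most two 7-cycles. A reduced path $(p_0,p_1,p_2)$ in $\Lk(v)$ has four reduced extensions $(p_0,\ldots,p_4)$, and $p_0$ has two neighbours other than $p_1$. By these remarks there is a two-to-one map $\mu$ from the four extensions to the two neighbours such that
\begin{equation}\label{eq:mu}
\mu(p_0,\ldots,p_4)=c\quad\text{whenever $(c,p_0,\ldots,p_4)$ is part of a 7-cycle in $\Lk(v)$.}
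\end{equation}
We choose these maps $G$-equivariantly.

A \emph{tile} at $v$ consists of a reduced path $(p_0,\ldots,p_5)$ in $\Lk(v)$, together with a labelling as $c_2,c_3$ of the two vertices other than $v$ that span a triangle with $p_2p_3$. We identify a tile with the one obtained by replacing each subscript $i$ by $5-i$. The \emph{core} of the tile is $(p_1,\ldots,p_4)$. The tile has \emph{outer ports} $vp_1,vp_4$ and \emph{inner ports} $vp_2,vp_3$. Let $q$ be the neighbour of $p_2$ in $\Lk(v)$ other than $p_1,p_3$. The ports $vp_1$ and $vp_2$ have \emph{types}
\[(v;\ p_2,p_1,p_0,\mu(p_0,\ldots,p_4))\qquad\text{and}\qquad (p_2;\ q,v,p_3,c_2),\]
respectively, and the types of the other two ports are defined symmetrically. Thus a type is a vertex together with a reduced path of length~3 in its link.

Every type belongs to exactly eight outer ports: there are two choices for $(p_3,p_4)$, two for $p_5$, and two labellings. It also belongs to exactly eight inner ports: there are two choices for each of $p_0,p_4,p_5$. A \emph{gluing} is a $G$-equivariant, type-preserving bijection from the outer ports to the inner ports. Since $G$ acts freely on the types, with finitely many orbits, there are finitely many gluings, and any outer and inner port of the same type are matched by some gluing.

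A gluing makes the tiles into the vertices of a 4-regular graph. Let $T$ be the universal cover of a component. For each vertex $\tau$ of $T$, with neighbours $\tau_1,\ldots,\tau_4$ at the ports $vp_1,\ldots,vp_4$, attach the triangles $\tau\tau_i\tau_{i+1}$ ($i=1,2,3$). This gives a simplicial complex $Y\supset T$ and a simplicial map $Y\to\tilde X$, with $\tau\mapsto v$ and $\tau_i\mapsto p_i$.

Each edge of $T$ lies in three triangles of $Y$, one from its outer port and two from its inner port. Because the types agree, these map to three different triangles of $\tilde X$. Every other edge of $Y$ lies in one triangle. The link of $\tau$ in $Y$ is therefore a tree of diameter~5. It is mapped isomorphically onto the subgraph of $\Lk(v)$ formed by the edges that meet the core. Two of its leaves are at distance~5 only if they are attached to opposite ends of the core.

\begin{lemma}\label{lem:carrier}
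\begin{itemize}
\item[(a)] The map $Y\to\tilde X$ is an embedding.
\item[(b)] Any two vertices of $Y$ are joined by a geodesic of the 1-skeleton of $\tilde X$ whose vertices are within distance~1 of $Y$.
\item[(c)] Let $(v_1,v_2,\ldots)$ be a path with $v_1\in Y$ such that $v_{i-1},v_{i+1}$ are at distance at least~3 in $\Lk(v_i)$ for $i\geq2$. If $v_2$ is at distance at least~3 in $\Lk(v_1)$ from the core at $v_1$, then $v_i\notin Y$ for all $i\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ be a reduced disc diagram with a boundary arc that is the image of a path $\alpha$ in $Y$. Suppose that the area cannot be decreased by changing $\alpha$ within $Y$, keeping its endpoints fixed. We claim that the arc is taut.

No triangle of $D$ on an edge of $\alpha$ lifts to $Y$ along that edge, or we could push $\alpha$ across it. So the corners at an inner vertex $\tau$ trace a reduced path in the link in $\tilde X$ whose first and last edges are not in the link of $\tau$ in $Y$. Its ends are therefore leaves of that tree. Closing it up within the tree gives $\kappa(\tau)\geq 7-5=2$. If equality holds then we obtain a 7-cycle containing the core, and the two leaves are attached to the ends of the core.

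Suppose that equality holds at two consecutive inner vertices. Then the edge between them is not in $T$, so it is a side of a unique triangle of $Y$, with third vertex $\tau$, say. Both vertices are joined to $\tau$ through their outer ports, so they are $\tau_2$ and $\tau_3$. Let $c\in\tilde X$ be the image of the third vertex of the triangle of $D$ on this edge. Number the tile $\tau_2$ so that its port leading to $\tau$ is the first. As the types agree, its path begins with the image of $\tau_3$, and the value of $\mu$ for that port is the label $c_2$ of $\tau$. By~(\ref{eq:mu}) this value is $c$. Similarly $c_3=c$. But $c_2\neq c_3$, so the claim is proved.

(a) Suppose two distinct vertices have the same image. Among all paths $\alpha$ joining such a pair, and all diagrams $D$ for the image of $\alpha$, minimize first the area of $D$ and then the length of $\alpha$. If the boundary cycle passes twice through a vertex of $D$, then a proper subpath of $\alpha$ bounds a subdiagram. Either this subpath is a smaller example, or it is closed in $Y$ and can be deleted. Also $D$ is not a single edge, since $Y\to\tilde X$ is injective on links. So $D$ is a reduced disc, and the claim contradicts Lemma~\ref{lem:ladder} with $\beta$ a point.

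(b) By induction on the distance we may assume that the two vertices are at distance at least~2, and that no geodesic between them has an inner vertex in $Y$. Choose a geodesic $\beta$, a path $\alpha$ in $Y$ with the same endpoints, and a diagram $D$ between them, minimizing as before. Again $D$ is a reduced disc. At an inner vertex of $\beta$ we have $\kappa\neq1$ because $\beta$ is a geodesic. We have $\kappa\neq2$ because otherwise $\beta$ could be pushed across two triangles. Now apply Lemma~\ref{lem:ladder}.

(c) The path is a geodesic in the CAT(0) metric, so it is simple. Suppose that $j\geq 2$ is least with $v_j\in Y$, and put $\beta=(v_1,\ldots,v_j)$. Choose $\alpha$ and $D$ minimally. Since $v_1v_2$ is not an edge of $Y$, $D$ is a reduced disc. The hypotheses give $\kappa\geq3$ at the inner vertices of $\beta$ and $\kappa(v_1)\geq2$, contrary to Lemma~\ref{lem:ladder}.
\end{proof}

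By part~(a), $T$ is itself a component of the graph of tiles, and every triangle of $\tilde X$ contains either no edge or two edges of $T$. As $\tilde X$ is simply connected, there is a function $w_T$ that cuts precisely the edges of $T$. It is a wall by part~(b). Taking all components for all gluings we obtain a $G$-invariant system.

\begin{theorem}\label{thm:T7}
The fundamental group of a trivalent T(7) complex is hyperbolic and virtually special.
\end{theorem}

\begin{proof}
Let $K$ be the stabilizer of a vertex of the cube complex dual to the above system. By Theorem~\ref{thm:GM} it suffices to show that $K$ is free. Suppose that it is not.

Being quasiconvex, $K$ is finitely presented. The image of a finite presentation complex lies in a finite connected subcomplex $Z$ of $K\backslash\tilde X$, and $K$ is a retract of $\pi_1(Z)$. So $Z$ does not collapse to a graph. Collapsing as far as possible and lifting, we obtain a non-empty set $\mathcal{S}$ of triangles of $\tilde X$, consisting of finitely many $K$-orbits, such that each side of a member of $\mathcal{S}$ lies in at least two members.

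Start with an edge $v_0v_1$ and a triangle $\Delta_1\in\mathcal{S}$ containing it. Given $v_{i-1}v_i\subset\Delta_i$, choose a reduced path of length~3 in $\Lk(v_i)$, made from corners of members of $\mathcal{S}$, that starts at $v_{i-1}$ with the corner of $\Delta_i$. Let $v_{i+1}$ be its end. Let $\Delta_{i+1}\in\mathcal{S}$ be a triangle on $v_iv_{i+1}$ other than the one containing the last corner of this path. Some triple $(v_{i-1},v_i,\Delta_i)$ recurs modulo $K$. So we may assume that $\omega=(v_i)$ is defined for all $i\in\Z$ and is shifted forwards by an element $g\in K$. Note that $v_{i-1},v_{i+1}$ are at distance exactly~3 in $\Lk(v_i)$.

Call a vertex of $\Lk(v_1)$ \emph{far} if it is at distance at least~3 from $v_2$, and a vertex of $\Lk(v_0)$ \emph{far} if it is at distance at least~3 from $v_{-1}$. By the girth condition a far vertex has at most one neighbour that is not far. Let $a$ be that neighbour for $v_0\in\Lk(v_1)$, and let $a'$ be that neighbour for $v_1\in\Lk(v_0)$. Then $a\neq a'$, by the choice of $\Delta_1$. Let $a''$ be the third vertex that spans a triangle with $v_0v_1$. There are reduced paths of far vertices
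\[(v_0,a',\ast,\ast)\ \text{in}\ \Lk(v_1),\qquad (a,v_1,a'',\ast)\ \text{in}\ \Lk(v_0).\]
Make the first into the core of a tile with $p_0=a''$. Its port $v_1v_0$ has type $(v_1;a',v_0,a'',c)$ for some $c$. Make the second into the core of a tile with $c_2=c$. Its port $v_0v_1$ has the same type, so some gluing matches the two ports.

Let $T$ be the component containing these tiles. Lemma~\ref{lem:carrier}(c), applied to both halves of $\omega$, shows that $v_0v_1$ is the only edge of $\omega$ cut by $w_T$. Hence the walls $g^iw_T$ ($0\leq i<j$) are distinct, and they all separate $v_0$ from $g^jv_0$. So $g$ has unbounded orbits in the cube complex, which is impossible since $g\in K$.
\end{proof}

The bound~7 is optimal. The cyclic presentation with relators $x_ix_{i+1}x_{i+3}$ ($i\in\Z_7$) has a trivalent link of girth~6, and it defines an infinite group with property~(T)~\cite{CMS}. Trivalence cannot simply be omitted either, since there are examples with property~(T) whose links have arbitrarily large girth~\cite{LMW}.

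\section{Quotients by large powers}\label{sec:powers}

Throughout this section $\Gamma$ is a virtually special hyperbolic group, and $P$ is an infinite, abelian, maximal virtually cyclic subgroup. Wise's Malnormal Special Quotient Theorem~\cite{Wise} shows that $\Gamma/\ncl{\nu}$ is virtually special for all $\nu$ in some finite index subgroup of $P$. We will prove this for all but finitely many $\nu\in P$.

Cubical small cancellation theory~\cite{Wise},\cite[Theorem~3.5]{FW} gives results of this kind when no hyperplane runs parallel to the relator. Our main task is to find such walls. We obtain them by cutting and pasting, which is related to the bending of hyperplanes in~\cite{FH}.

Walls are now taken in a fixed $\delta$-hyperbolic Cayley graph of $\Gamma$. A \emph{line} is a coset $\ell=\gamma P$; its stabilizer is $P_\ell=\gamma P\gamma^{-1}$. A subgroup is \emph{line-free} if it meets every $P_\ell$ in a finite group, and a member of a system is line-free if its stabilizer is. For each $c$, the $c$-neighbourhood of a line meets any other line in a set of uniformly bounded diameter. The same is true of its intersection with the support of any translate of a given line-free wall. Such a wall is therefore eventually constant towards each end of a line. It \emph{cuts} the line if the two values differ.

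We need the following special case of known results on Dehn filling, which are combined in a similar way in~\cite{EG}.

\begin{theorem}\label{thm:dehn}
Let $\Gamma$ act cocompactly on a CAT(0) cube complex $C$ with quasiconvex cell stabilizers. Suppose that $P$ is the stabilizer of a vertex, and that all cells outside the orbit of this vertex have line-free stabilizers. Then, for all but finitely many $\nu\in P$:
\begin{itemize}
\item[(a)] $\Gamma/\ncl{\nu}$ is hyperbolic~\cite{OsinFill};
\item[(b)] $\ncl{\nu}\backslash C$ is a CAT(0) cube complex~\cite[Corollary~6.6]{GM};
\item[(c)] the line-free cell stabilizers embed in $\Gamma/\ncl{\nu}$ as quasiconvex subgroups~\cite[Section~4]{GMqc}.
\end{itemize}
\end{theorem}

Let $\A$ be a system, invariant under a torsion-free finite index subgroup $\Gamma'$, and put
\[f_\A(x)=\sum_{w\in\A}\big(w(x)-w(1)\big)\qquad(x\in\Gamma).\]
This function is Lipschitz. Its restriction to $\Gamma'$ is a homomorphism $\phi_\A$, and $f_\A(\gamma x)=\phi_\A(\gamma)+f_\A(x)$ for $\gamma\in\Gamma'$. We call $\A$ \emph{level} if $\phi_\A$ vanishes on the stabilizer in $\Gamma'$ of each member. We say that $\A$ \emph{detects} a line $\ell$ if $\phi_\A$ is non-zero on the infinite cyclic group $\Gamma'\cap P_\ell$. Neither condition depends on $\Gamma'$. We call $\A$ \emph{$R$-separated} if the supports of distinct members are more than $R$ apart.

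\begin{lemma}\label{lem:spread}
For any $R$, a level system $\A$ contains an $R$-separated system that detects every line detected by $\A$.
\end{lemma}

\begin{proof}
Wall stabilizers are separable, so after shrinking $\Gamma'$ we may assume that each of its orbits $\mathcal{O}_1,\ldots,\mathcal{O}_s$ in $\A$ is $R$-separated. Since $\A$ is level, $f_\A$ varies by a uniformly bounded amount on each support $\partial w$. Let $\eta(w)$ be its minimum there. Then $\eta(\gamma w)=\phi_\A(\gamma)+\eta(w)$, and there is an integer $M$ such that $|\eta(w)-\eta(w')|<M$ whenever $d(\partial w,\partial w')\leq R$.

There are finitely many $\Gamma'$-orbits of lines, so we can choose a prime $N>sM$ that exceeds $|\phi_\A(g)|$ whenever $g$ generates some $\Gamma'\cap P_\ell$. Put
\[\A'=\bigcup_{i=1}^s\{w\in\mathcal{O}_i\ :\ \eta(w)\equiv iM \bmod N\}.\]
This system is invariant under $\phi_\A^{-1}(N\Z)$ and is $R$-separated. If $g$ is one of these generators and $\phi_\A(g)\neq0$, then $\A$ is the disjoint union of the systems $g^j\A'$ ($0\leq j<N$). Their homomorphisms agree on $g^N$, so $\phi_{\A'}(g^N)=\phi_\A(g^N)/N\neq0$.
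\end{proof}

\begin{lemma}\label{lem:combine}
Given level systems $\A$ and $\B$, there is a level system that detects every line detected by $\A$ or by $\B$.
\end{lemma}

\begin{proof}
Let all the supports be $\sigma$-quasiconvex, and take $R$ large in terms of $\sigma$ and $\delta$. Using Lemma~\ref{lem:spread}, replace $\A$ and $\B$ by $R$-separated subsystems.

If $d(\partial w,\partial w')>\sigma$ then each of $w,w'$ is constant on the support of the other, so they do not cross. Hence the cube complex dual to $\B$ is a tree. Its vertices correspond to the \emph{regions} of $\B$, that is, the maximal subsets of $\Gamma$ on which every member of $\B$ is constant. Each support lies within distance~1 of each of its two adjacent regions. A geodesic that leaves a region through a wall can only return through the same wall, so regions are $(\sigma+1)$-quasiconvex. The same holds for $\A$.

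For $w\in\B$ the function $f_\B-w$ is constant on $\partial w$. The members for which this constant is $-1$ mod~$N$ form a system $\B'$ with $f_{\B'}=\lfloor f_\B/N\rfloor$, so $\phi_{\B'}=\phi_\B/N$ on a finite index subgroup. Replacing $\B$ by $\B'$, with $N$ large, we may assume that $\A\cup\B$ detects every line detected by $\A$ or by $\B$.

Let $C$ be the cube complex dual to $\A\cup\B$. It has dimension at most~2, and each square is dual to one wall from each system. The function $f=f_\A+f_\B$ is defined on the vertices of $C$ by the same formula, and we extend it affinely over the cells. A \emph{track} is a component of $f^{-1}(\frac12+\Z)$. It is a graph whose vertices are midpoints of edges of $C$, and whose edges join adjacent sides of squares. A track is two-sided and $C$ is simply connected, so it separates $C$ into two parts. Let $u$ be the function on $\Gamma$ that takes the value $1$ on the side towards which $f$ increases, and $0$ on the other side. Let $\mathcal{C}$ be the family of those functions $u$ that are not constant.

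Each edge of $C$ meets exactly one track, and adjacent elements of $\Gamma$ are at distance at most~2 in $C$. So $\mathcal{C}$ is locally finite and $f_{\mathcal{C}}=f$. An element of $\Gamma'$ that stabilizes a track preserves $f$. Thus $\mathcal{C}$ is the required level system, once we show that the stabilizer $H$ of each track is quasiconvex. A track that is a single point is a hyperplane of $C$, so we may ignore this case.

An edge $e$ of $C$ is determined by the wall $w$ dual to it together with a region $\rho$ of the other system. Let $Z_e$ be the set of points of $\partial w$ within $2\sigma+10\delta+1$ of $\rho$. A geodesic between points of $Z_e$ is within $\sigma$ of $\partial w$ and, away from its ends, within $\sigma+1+2\delta$ of $\rho$. So $Z_e$ is quasiconvex, with a constant depending only on $\sigma$ and $\delta$.

Let $e_1,e_2,\ldots$ be the edges of $C$ met by a reduced path in the track. The walls dual to $e_i$ and $e_{i+1}$ cross, so their supports are within $\sigma$ of each other. The region of each of these edges is adjacent to the wall of the other, so $d(Z_{e_i},Z_{e_{i+1}})\leq\sigma$. The edges $e_i,e_{i+2}$ lie in different squares on $e_{i+1}$. They are therefore dual to different members of the same system, and $d(Z_{e_i},Z_{e_{i+2}})>R$. By Lemma~\ref{lem:local}(a) the union of the sets $Z_e$ over the track is quasiconvex. Each element of $\Gamma$ lies in only finitely many sets $Z_e$, so $H$ has finitely many orbits on this union. Hence $H$ is quasiconvex.
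\end{proof}

\begin{lemma}\label{lem:linefree}
Some system contains a line-free wall that cuts the line $P$.
\end{lemma}

\begin{proof}
Let a finite index subgroup $\Gamma_0$ act freely and cocompactly on a CAT(0) cube complex $C_0$ with special quotient. A non-trivial element $g\in\Gamma_0\cap P$ has a combinatorial geodesic axis~\cite{Haglund}. Let $h$ be a halfspace of $C_0$ that the axis enters, and let $H\leq\Gamma_0$ be its stabilizer. The elements $\gamma\in\Gamma_0$ such that the axis leaves $\gamma h$ form finitely many double cosets $\langle g\rangle\gamma H$, none of which contains~1. By Theorem~\ref{thm:special}(b) they are all avoided by some finite index subgroup $\Gamma'\leq\Gamma_0$ that is normal in $\Gamma$.

Pull back the halfspaces in $\Gamma'h$ along a $\Gamma_0$-equivariant map from $\Gamma$ to the vertices of $C_0$. The resulting system detects $P$, since the axis enters some of these halfspaces and leaves none. It is level, since the translates of a hyperplane of $C_0$ do not cross one another. The system has finitely many $\Gamma$-translates, and every line is detected by one of them. Repeated use of Lemma~\ref{lem:combine} now gives a level system $\A$ that detects every line.

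The members of $\A$ are line-free, because $\phi_\A$ vanishes on their stabilizers. Replace $g$ by a power that preserves $\A$. Then $\langle g\rangle$ acts freely on $\A$, and $\phi_\A(g)$ is the sum, over orbit representatives $w$, of the difference between the values of $w$ at the two ends of $P$. Since $\phi_\A(g)\neq0$, some member cuts $P$.
\end{proof}

In the next proof we join walls in pairs along the lines. The idea is that of tubing surfaces in a 3-manifold~\cite{CLR}, and of pairing hyperplanes in a relator~\cite{Wise}.

\begin{theorem}\label{thm:filling}
Let $\Gamma$ be a virtually special hyperbolic group and let $P$ be an infinite, abelian, maximal virtually cyclic subgroup. Then $\Gamma/\ncl{\nu}$ is hyperbolic and virtually special for all but finitely many $\nu\in P$.
\end{theorem}

\begin{proof}
Let $\mathcal{W}$ be the $\Gamma$-orbit of the wall given by Lemma~\ref{lem:linefree}. Choose $t\in P$ of large word length $r$; we write $O(1)$ for bounds that do not depend on $r$. For $\ell=\gamma P$ put $t_\ell=\gamma t\gamma^{-1}$, which is well defined as $P$ is abelian. Form a graph with vertex set $\mathcal{W}\times\{+,-\}$ by joining $(w,+)$ to $(t_\ell w,-)$, with an edge labelled $\ell$, whenever $w$ cuts $\ell$. The group $\Gamma$ acts on this graph. The edges labelled $\ell$ form a perfect matching of the vertices whose walls cut $\ell$.

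To each such edge assign a \emph{tube}: a geodesic from $x$ to $t_\ell x$, where $x\in\partial w$ is within $O(1)$ of $\ell$. It has length $r+O(1)$ and lies within $O(1)$ of $\ell$. Given a reduced path in the graph, with walls $w_0,\ldots,w_s$, we can join any point of $\partial w_0$ to any point of $\partial w_s$ by a path
\begin{equation}\label{eq:broken}
\beta_0\alpha_1\beta_1\ldots\alpha_s\beta_s,
\end{equation}
where the $\alpha_i$ are the tubes and $\beta_i$ is a geodesic with endpoints in $\partial w_i$. Consecutive tubes follow different lines, and the $w_i$ are line-free. So by Lemma~\ref{lem:local}(b) the path~(\ref{eq:broken}) is a quasigeodesic with constants $O(1)$.

It follows that distinct vertices of a component have disjoint supports, and that the union of these supports is quasiconvex. The sum mod~2 of the functions $w-w(1)$ over a component is therefore a wall $u$, with this union as its support. These walls form a $\Gamma$-invariant system, up to replacing $u$ by $1-u$. Let $C$ be its dual cube complex.

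A subpath of~(\ref{eq:broken}) that lies within $O(1)$ of a line contains neither two consecutive tubes nor a long segment of any $\beta_i$, so it has bounded length. Hence each $u$ is line-free. By the matching, an even number of the vertices of a component cut any given line $\ell$. So $u$ has the same value $u(\ell)$ at both ends of $\ell$. If $x\in\ell$ and $u(x)\neq u(\ell)$, then $\partial u$ comes close to $\ell$ on both sides of $x$, and so passes within a bounded distance of $x$. This happens for only finitely many $u$. Thus the values $u(\ell)$ define a vertex $v_\ell$ of $C$, which is fixed by $P_\ell$. An element of infinite order in $P_\ell$ fixes no other vertex, since it would permute the finitely many walls that separate that vertex from $v_\ell$.

We claim that $v_\ell\neq v_{\ell'}$ when $\ell\neq\ell'$. Let $\omega$ be a geodesic from the repelling end of $t_\ell$ to an end of $\ell'$. It follows $\ell$ as far as some point $z$ and then diverges from it. Choose $w\in\mathcal{W}$ that cuts $\ell$, with a point $x\in\partial w$ lying within $O(1)$ of $\ell$ and at distance $r/2+O(1)$ before $z$. As $\partial w$ is quasiconvex and has bounded overlap with $\ell$, it comes within $O(1)$ of $\omega$ only within $O(1)$ of $x$. So $w$ takes different values at the ends of $\omega$.

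Suppose that the support of some other vertex in the component of $(w,+)$ meets $\omega$. Then there is a path~(\ref{eq:broken}) from $x$ to a point of $\omega$, with $s\geq1$. It lies within $O(1)$ of $\omega$, so $\alpha_1$ starts within $O(1)$ of $x$. The first third of $\alpha_1$ then follows $\ell$, so $\alpha_1$ is the tube labelled $\ell$. But this tube ends within $O(1)$ of $t_\ell x$, which is at distance at least $r/2-O(1)$ from $\omega$. This contradiction shows that the wall $u$ of the component has $u(\ell)\neq u(\ell')$, and the claim follows.

So the stabilizer of $v_\ell$ is exactly $P_\ell$, and all other cell stabilizers are line-free. By Theorems~\ref{thm:GM}(a) and~\ref{thm:dehn}, for all but finitely many $\nu$ the group $\Gamma/\ncl{\nu}$ is hyperbolic and acts cocompactly on a CAT(0) cube complex. Each cell stabilizer is either finite, or is quasiconvex and isomorphic to a quasiconvex subgroup of $\Gamma$. The result follows from Theorems~\ref{thm:special}(b) and~\ref{thm:GM}(b).
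\end{proof}

\section{The groups $H_n(m,k)$}\label{sec:fib}

Put $A=k$ and $B=k-m$. By~\cite[Theorem~10]{HW} the presentation $\mathcal{H}_n(m,k)$ is C(3)-T(7) unless, possibly after interchanging $A$ and $B$, we have $pA+qB\equiv0$ mod~$n$ for one of the pairs
\begin{equation}\label{eq:list}
(p,q)=(1,0),\ldots,(6,0),\ (3,\pm1),\ (2,\pm1),\ (2,\pm2).
\end{equation}
We treat these families by passing to the limit in $n$. For an abelian group $P$ with generators $a,b$, let
\[H(P)=\pres{x_i\ (i\in P)}{x_ix_{i+a-b}=x_{i+a}\ (i\in P)},\qquad E(P)=H(P)\rtimes P,\]
where $P$ acts by translating subscripts. Taking $P=\Z_n$, $a=A$, $b=B$ gives the irreducible group $H_n(m,k)$. Inverting every generator $x_i$ interchanges the roles of $a$ and $b$. For $\nu\in P$ we have $E(P)/\ncl{\nu}\cong E(P/\langle\nu\rangle)$.

The curvature argument in the next lemma is a simplified version, for the limit groups, of those in~\cite[Theorem~13]{HW} and~\cite{CW}.

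\begin{lemma}\label{lem:limit}
Let $P$ be the abelian group with generators $a,b$ and defining relation $pa+qb=0$, where $(p,q)$ is one of $(3,0),\ldots,(6,0),(3,\pm1),(2,1),(2,-2)$. Then $E(P)$ is hyperbolic and virtually special, and $P$ is a maximal virtually cyclic subgroup.
\end{lemma}

\begin{proof}
Number the sides $x_i,x_{i+a-b},x_{i+a}$ of a relator triangle $1,2,3$. As in~\cite{HW}, a corner has type X, Y or Z according as it lies between sides $1$ and $2$, sides $2$ and $3$, or sides $1$ and $3$. In the star graph, edges of type Z join initial ends of generators and change the subscript by $\pm a$. Edges of type Y join terminal ends and change it by $\pm b$. Edges of type X match initial ends with terminal ends.

Consider an interior vertex of a reduced disc diagram, with $\xi$ corners of type X and $\zeta$ of type Z. Its signed numbers $(p',q')$ of corners of types Z and Y satisfy $p'a+q'b=0$, so $(p',q')$ is a multiple of $(p,q)$. If $p'\neq0$ then $\zeta\geq p$. If $p'=0$ then $q'=0$ and there are at least two runs of corners of type Z, so $\zeta\geq2$ and $\xi\geq4$.

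When $p\geq3$, give the corners of types X, Y, Z the angles $30^\circ,0^\circ,120^\circ$. Each interior vertex then has angle sum at least $360^\circ$, and each triangle has angle sum $150^\circ$.

When $p=2$, both $\xi$ and $\zeta$ are even and positive. So $\xi+\zeta\geq6$ unless $\xi=\zeta=2$, in which case we call the vertex \emph{short}. Write $(jl)$ for a corner entered through side $j$ and left through side $l$. Read in the appropriate direction, the corners at a short vertex are
\[(12)(13)(13)(21)(23)\quad(q=1),\qquad (12)(13)(13)(21)(32)(32)\quad(q=-2).\]
Given a triangle, let $j'$ be the number that its side $j$ has in the adjacent triangle. If its corners of types X and Z are both at short vertices, then $(1',2',3')$ is $(3,1,2)$ or $(2,3,1)$ when $q=1$, and is $(2,1,1)$ or $(3,3,2)$ when $q=-2$. If its corner of type Y is at a short vertex, then $(2',3')$ is $(1,1)$ when $q=1$, and is $(3,1)$ or $(1,2)$ when $q=-2$. So no triangle has three short vertices. Give the corners of types X, Y, Z the angles $84^\circ,24^\circ,84^\circ$ at short vertices, and $60^\circ,0^\circ,60^\circ$ at all other vertices. Each interior vertex then has angle sum at least $360^\circ$, and each triangle has angle sum at most $168^\circ$.

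In both cases the Gauss--Bonnet formula bounds the area of the diagram by $15$ times its boundary length. Now $E(P)$ has a presentation relative to $P$ with the one generator $x_0$ and one relator. A word of length $L$ in $P\cup\{x_0^{\pm1}\}$ that represents the identity is equal, in $P*\langle x_0\rangle$, to a word of length at most $L$ in the $x_i^{\pm1}$. So the relative Dehn function is linear, and $E(P)$ is hyperbolic relative to $P$. By~\cite[Corollary~2.41, Proposition~2.36]{OsinRel}, $E(P)$ is hyperbolic and $P$ is almost malnormal. Hence $P$ is maximal virtually cyclic.

If $q=\pm1$ then $P\cong\Z$ and $H(P)$ is free of finite rank. Hyperbolic free-by-cyclic groups act properly and cocompactly on CAT(0) cube complexes~\cite{HagenWiseGen}, so $E(P)$ is virtually special.

In the other cases we use~\cite[Theorem~B]{HagenWiseIrr}. This gives the same conclusion for the group of the mapping torus of a $\pi_1$-injective, expanding, irreducible train track map of a finite graph, provided that the group is hyperbolic. Note that an immersion is a $\pi_1$-injective train track map. If $(p,q)=(2,-2)$, the index~2 subgroup $H(P)\rtimes\langle a\rangle$ is the group of the mapping torus of the immersion $x\mapsto xy$, $y\mapsto yx$ of a rose.

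If $q=0$, put $y_j=x_{ja}$ ($j\in\Z_p$). Translation by $a-b$ sends $y_j$ to $y_j^{-1}y_{j+1}$, so $y_0\ldots y_{p-1}=1$. Take a graph with two vertices and $p$ edges $e_j$ from the first to the second, and put $y_j=e_je_{j+1}^{-1}$. The index~$p$ subgroup $H(P)\rtimes\langle a-b\rangle$ is the group of the mapping torus of the immersion $e_j\mapsto e_{j+1}e_j^{-1}$. Both immersions are expanding and irreducible, so Theorem~\ref{thm:special}(a) completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $N\geq 13$ such that $H_n(m,k)$ is hyperbolic and virtually special in each of the following cases:
\begin{itemize}
\item[(a)] $\mathcal{H}_n(m,k)$ is a C(3)-T(7) presentation;
\item[(b)] $n\geq N$, $(n,m,k)=1$ and $2(2k-m)\not\equiv0$ mod~$n$.
\end{itemize}
\end{theorem}

\begin{proof}
Each generator occurs three times in the relators. So in case~(a) the presentation complex is a trivalent T(7) complex, and Theorem~\ref{thm:T7} applies.

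In case~(b) we may therefore assume that $pA+qB\equiv0$ for a pair in~(\ref{eq:list}), and the pair $(2,2)$ is excluded by hypothesis. If $2A\equiv0$ or $A\equiv B$ then the group is finite cyclic (see~\cite[Section~2.5]{CW}), so we discard these cases. When $q=0$ we take $p$ to be the order of $A$ in $\Z_n$.

Suppose that $(p,q)\neq(2,-1)$, so that Lemma~\ref{lem:limit} applies. The epimorphism $P\to\Z_n$ given by $a\mapsto A$, $b\mapsto B$ is injective on the torsion subgroup. Its kernel is therefore an infinite cyclic group $\langle\nu\rangle$ of index $n$, and $H_n(m,k)$ has index $n$ in $E(P)/\ncl{\nu}$. Theorem~\ref{thm:filling} gives the result for all large $n$.

If $(p,q)=(2,-1)$ then $H_n(m,k)\cong F(2,n)$. For even $n\geq8$ this is the group of a closed hyperbolic 3-manifold~\cite{HKM}, so let $n$ be odd. The shift $\theta:x_0\mapsto x_1$, $x_1\mapsto x_0x_1$ inverts the commutator $c=x_0x_1x_0^{-1}x_1^{-1}$. As $\theta^n=1$, we have $c^2=1$ in $F(2,n)$. Put $K=\pres{x_0,x_1}{c^2}$ and $\Gamma=K\rtimes_\theta\langle t\rangle$. Then $F(2,n)$ has index $n$ in $\Gamma/\ncl{t^n}$.

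Now $K$ is the group of a torus with one cone point of order~2, and $\theta^2$ is induced by an Anosov map of the torus. So $\Gamma$ is virtually the group of the mapping torus of a pseudo-Anosov map of a closed surface, which is a closed hyperbolic 3-manifold by Thurston's theorem~\cite{Otal}. Let $P$ now be the maximal virtually cyclic subgroup of $\Gamma$ containing $t$. Then $P\cap K$ is finite, so it has order at most~2, and $P=(P\cap K)\times\langle t\rangle$ is abelian. Theorem~\ref{thm:filling} again gives the result for all large $n$.

Since the list~(\ref{eq:list}) is finite, one constant $N$ serves for every pair.
\end{proof}

For $n\geq13$ the irreducible groups with $2(2k-m)\equiv0$ mod~$n$ are the Sieradski groups $H(n,2)$ and the groups $H(n,n/2+2)$, and these are not hyperbolic~\cite{CW}. Thus part~(b) covers every irreducible hyperbolic group $H_n(m,k)$ with $n\geq N$.

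\begin{corollary}\label{cor:consequences}
Suppose that condition (a) or (b) of Theorem~\ref{thm:main} holds. Then $H_n(m,k)$ and the LOG group $\widehat{H}_n(m,k)$ are virtually special, linear over $\Z$, residually finite and conjugacy separable. Both are large unless $H_n(m,k)$ is finite.
\end{corollary}

\begin{proof}
Write $H=H_n(m,k)$. If $H$ is infinite then it is not virtually cyclic, by~\cite[Corollary~11]{HW} and~\cite{CW}. So the statements about $H$ follow from Theorem~\ref{thm:special}(b). The group $\widehat H$ contains $H\times\Z$ with finite index, which gives all the statements about $\widehat H$ except conjugacy separability. Two elements of $\widehat H$ are conjugate if and only if they have the same image in $\Z$ and conjugate images in $H\rtimes\Z_n$. The latter group is hyperbolic and virtually special, so it is conjugacy separable, and hence so is $\widehat H$.
\end{proof}

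\section{The group $H(9,4)$}\label{sec:H94}

Merzenich asked whether $H(9,4)$ is torsion-free, and Chinyere and Williams showed that it is not hyperbolic if all its finite subgroups have order at most~2; see~\cite[Section~2.7]{CW}. We show that this hypothesis is false.

\begin{theorem}\label{thm:H94}
The generators of $H(9,4)$ have finite order. This order divides $513$ and is divisible by $19$.
\end{theorem}

\begin{proof}
The relations $x_i=x_{i+1}x_{i+4}^{-1}$ give $x_ix_{i+3}x_{i+6}=1$. So $x_3x_5=x_3x_6x_0^{-1}=x_0^{-2}$, and
\[x_8x_0^{-2}x_8^{-1}=(x_8x_3)(x_5x_8^{-1})=x_0x_4=x_1.\]
Work in $H(9,4)\rtimes\pres{s}{s^9}$, where $s^{-1}x_is=x_{i+1}$. The element $g=sx_8x_0$ satisfies $gx_0^{-2}g^{-1}=x_0$. Since $x_8x_0=(x_4^{-1}x_5)(x_5^{-1}x_6)=x_4^{-1}x_6$, we have
\[(x_8x_6)g(x_8x_6)^{-1}=sx_0x_7x_4^{-1}x_8^{-1}=sx_0x_3^{-1}x_8^{-1}=s.\]
Hence $g^9=1$, so $x_0=x_0^{(-2)^9}$ and $x_0^{513}=1$. Finally, $x_i\mapsto(-2)^i$ defines a homomorphism onto the additive group $\Z_{19}$.
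\end{proof}

We have not been able to decide whether $H(9,4)$ and $H(9,7)$ are finite, or whether they are hyperbolic.

\end{document}
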